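\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\be}{{\bf e}}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\bpsi}{{\boldsymbol\psi}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of stress concentration estimates]{A Short Proof of the Stress Concentration Estimates for Two Adjacent Rigid Inclusions in Planar Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two rigid convex particles suspended at a small distance $\eps$ in a planar Stokes flow create large stresses in the gap between them. Li and Xu obtained upper bounds for the pressure and for the first and second derivatives of the velocity, and showed that the rate $\eps^{-1/2}$ for the gradient is attained. We give a short proof of these results. The upper bounds follow by testing the equation twice with truncations of the stream function. No decomposition into Dirichlet problems, approximate solution, auxiliary pressure or iteration is needed. The lower bound is then obtained with its exact constant.
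\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Problem Formulation}\label{subsec1.1}
The study of fields between nearly touching inclusions owes much to the computations of Babu\v{s}ka et al.\ \cite{Bab} on fiber composites. For finite contrast the gradient is bounded independently of the distance $\eps$ between the inclusions \cite{LN,LV}. For perfect conductors \cite{AKL,BLY} and hard elastic inclusions \cite{BLL} in the plane it can be as large as $\eps^{-1/2}$. Ammari, Kang, Kim and Yu \cite{AKKY} found the same rate for the Stokes flow around two disks, by means of bipolar coordinates. Convex particles were treated by Li and Xu \cite{LX}, and Dong, Li, Teng and Zhang \cite{DLTZ} extended that method to derivatives of all orders. The purpose of this paper is to give a simpler proof of the upper and lower bounds of Li and Xu.

Let $D\subset\mathbb R^2$ be a bounded $C^3$ domain. Let $D_1^0\subset\{x_2>0\}$ and $D_2^0\subset\{x_2<0\}$ be convex $C^3$ subdomains which touch at the origin and lie at distance at least $\kappa_0>0$ from $\partial D$. With $P_1=(0,\eps/2)$ and $P_2=(0,-\eps/2)$, put
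$$D_i=D_i^0+P_i,\qquad \Omega=D\setminus\overline{D_1\cup D_2}.$$
For $|x_1|\le 2R$ the facing parts of $\partial D_1$ and $\partial D_2$ are the graphs
$$\Gamma^+:\ x_2=\frac\eps2+h_1(x_1),\qquad \Gamma^-:\ x_2=-\frac\eps2-h_2(x_1),$$
where $h_1,h_2\in C^3$ and, for some $\kappa_2>0$,
\begin{equation}\label{h}
h_i(x_1)=\frac{\kappa_2}{2}x_1^2+O(|x_1|^3),\qquad i=1,2.
\end{equation}
For $r\le 2R$, the neck $\Omega_r$ is the set of points between $\Gamma^-$ and $\Gamma^+$ with $|x_1|<r$. Its height is comparable to
$$\delta=\delta(x_1):=\eps+x_1^2 .$$
Let $K$ be the closed $\kappa_0/2$-neighborhood of $D_1^0\cup D_2^0$. Decreasing $R$ affects only the constants in the theorems below, so we may assume that $\Omega_{2R}\subset K$.

Write $e(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ and $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$, where $\mu>0$. Let $\Psi$ be the space of rigid motions, spanned by $\be_1$, $\be_2$ and $(x_2,-x_1)$. The flow is governed by
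\begin{equation}\label{sto}
\begin{cases}
\mu\Delta\bu=\nabla p,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
\bu|_+=\bu|_-&\text{on }\partial D_i,\ i=1,2,\\
e(\bu)=0&\text{in }D_i,\ i=1,2,\\
\int_{\partial D_i}\bpsi\cdot\sigma[\bu,p]\nu=0&\text{for }\bpsi\in\Psi,\ i=1,2,\\
\bu=\bphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, the stress is taken from the fluid side, $\bphi\in C^{2,\alpha}(\partial D;\mathbb R^2)$ with $0<\alpha<1$, and $\int_{\partial D}\bphi\cdot\nu=0$. We fix the additive constant in the pressure by $p(R,0)=0$.

A constant is called \emph{universal} if it depends only on $\mu$, $\alpha$ and the fixed geometry ($\kappa_0$, $\kappa_2$, $R$, and the sizes and $C^3$ characters of $D$, $D_1^0$, $D_2^0$). The letter $C$ denotes such constants. In particular $C$ never depends on $\eps$.

\subsection{Upper Bounds of $|\nabla\bu|$ and $|p|$}

\begin{theorem}[Upper Bounds]\label{thm1}
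Let $\bu\in H^1(D;\mathbb R^2)\cap C^1(\overline\Omega;\mathbb R^2)$ and $p\in C^0(\overline\Omega)$ solve \eqref{sto}, and write $\|\bphi\|=\|\bphi\|_{C^{2,\alpha}(\partial D)}$. For sufficiently small $\eps>0$ the following hold.

{\rm(i)} In $\Omega_R$,
$$|\nabla\bu|\le C\Big(\frac{\sqrt\eps}{\delta}+1\Big)\|\bphi\|,\qquad |p|\le C\Big(\frac{\sqrt\eps}{\delta^{3/2}}+1\Big)\|\bphi\|,$$
and in $\Omega\setminus\Omega_R$ we have $|\nabla\bu|+|p|\le C\|\bphi\|$.

{\rm(ii)} In $\Omega_R$,
$$|\nabla^2\bu|+|\nabla p|\le C\Big(\frac{\sqrt\eps}{\delta^2}+1\Big)\|\bphi\|,$$
and in $\Omega\setminus\Omega_R$ we have $|\nabla^2\bu|+|\nabla p|\le C\|\bphi\|$.
\end{theorem}

\begin{remark}
Since $\eps\le\delta\le C$, it follows that in $\Omega_R$
$$|\nabla\bu|\le\frac{C\|\bphi\|}{(\eps+x_1^2)^{1/2}},\qquad |p|\le\frac{C\|\bphi\|}{\eps},\qquad|\nabla^2\bu|+|\nabla p|\le\frac{C\|\bphi\|}{(\eps+x_1^2)^{3/2}}.$$
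Thus Theorem \ref{thm1} contains \cite[Theorem 1.1]{LX}. The sharper form stated above is that of \cite[Theorem 1.1]{DLTZ} for $m=0,1$. Its proof uses \eqref{h} only through $h_i(0)=h_i'(0)=0<h_i''(0)$, so the two curvatures may differ.
\end{remark}

\subsection{Lower Bounds of $|\nabla\bu|$}
The lower bound involves the problem in which the particles touch and move as one body. With $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$, it reads
\begin{equation}\label{touch}
\begin{cases}
\mu\Delta\bu^*=\nabla p^*,\quad\nabla\cdot\bu^*=0&\text{in }\Omega^0,\\
\bu^*\text{ is a single element of }\Psi&\text{on }\overline{D_1^0\cup D_2^0},\\
\int_{\partial D_1^0\cup\partial D_2^0}\bpsi\cdot\sigma[\bu^*,p^*]\nu=0&\text{for }\bpsi\in\Psi,\\
\bu^*=\bphi&\text{on }\partial D.
\end{cases}
\end{equation}
We take its weak solution. That is, $\bu^*\in H^1(D)$ is divergence free, satisfies the second and fourth lines, and $\int_De(\bu^*):e(\bxi)=0$ for every divergence-free $\bxi\in H^1_0(D)$ satisfying the second line. Testing with the difference of two solutions shows uniqueness. We normalize $p^*(R,0)=0$. By Lemma \ref{lemouter} below, the solution exists and has bounded stress. The blow-up factor of \cite{LX} is
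$$\tilde b_1^{*1}[\bphi]:=\int_{\partial D_1^0}\be_1\cdot\sigma[\bu^*,p^*]\nu .$$
Of the symmetry assumptions made in \cite{LX} we need only
\begin{equation}\label{S}
D=-D,\qquad D_2=-D_1,\qquad\bphi(-x)=-\bphi(x).
\end{equation}

\begin{theorem}[Lower Bound]\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{limit}
\sqrt\eps\,\partial_{2}\bu^{(1)}(0,x_2)\longrightarrow\frac{\sqrt{\kappa_2}}{\pi\mu}\,\tilde b_1^{*1}[\bphi]\qquad\text{as }\eps\to0
\end{equation}
for $x_2=0$. If \eqref{S} holds, then \eqref{limit} holds uniformly for $|x_2|\le\eps/2$. If in addition $\tilde b_1^{*1}[\bphi]\ne0$, then for all sufficiently small $\eps$
$$|\nabla\bu|\ge\frac{|\tilde b_1^{*1}[\bphi]|}{C\sqrt\eps}\qquad\text{on }\overline{P_1P_2}.$$
\end{theorem}

By linearity we assume from now on, as in \cite{LX}, that $\|\bphi\|=1$. The last assertion is then the lower bound theorem of \cite{LX}. We do not consider derivatives of order three or more, or the improved pressure bounds for symmetric configurations in \cite{DLTZ,LX}.

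\subsection{Main Difficulties and Strategy of the Proof}
In \cite{DLTZ,LX} the flow is written as a combination of the solutions of seven Dirichlet problems. For each singular one, a divergence-free velocity and a pressure are designed so that the largest terms in the equation cancel. The errors are controlled by the energy iteration of \cite{BLL,LLBY}. The coefficients of the combination are then found from a linear system, whose entries have to be estimated one by one.

We estimate the solution directly. Seen from $D_2$, its stream function vanishes to first order on $\Gamma^-$ and agrees to first order with a quadratic polynomial on $\Gamma^+$. One weighted norm $N$ of this polynomial measures sliding, squeezing, rotation and the flux through the neck all together. A first test function shows that $|\nabla\bu|\le C(N/\delta+1)$. A second one shows that the energy in the middle of the neck is at most $CN$, up to terms which can be absorbed or neglected. This energy is at least $N^2/(C\sqrt\eps)$, so $N\le C\sqrt\eps$. Both test fields are curls, and the pressure enters only at the end, through $\nabla p=\mu\Delta\bu$. Besides elementary inequalities, we quote only the local Schauder estimate and the existence of divergence-free extensions.

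Several ingredients have earlier sources. Test fields made from stream functions in a thin gap are standard in the study of collisions \cite{GH,H}; see \cite{Rob} for a recent use near a corner. That finite energy restricts the relative velocity of close bodies goes back at least to Starovoitov \cite{St}. The flux through a neck is treated as a separate unknown by Berlyand, Gorb and Novikov \cite{BGN}. The gain in Proposition \ref{prop1} comes from the Poincar\'e inequality across the gap, as in \cite{LLBY}; we replace the iteration there by the absorption of a weighted supremum, a device familiar from Schauder theory. Determining the leading coefficient from the touching problem follows \cite{GN,KLY,LX}.

Section \ref{sec2} states the two main estimates and deduces Theorem \ref{thm1}. Section \ref{sec3} collects standard facts, Section \ref{sec4} proves the two estimates, and Section \ref{sec5} proves Theorem \ref{thm2}.

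\section{Main Ingredients of the Proof}\label{sec2}

\subsection{The Stream Function}
Let $\br_i\in\Psi$ be the rigid motion which equals $\bu$ in $D_i$, and set
$$\bv:=\bu-\br_2 .$$
Then $(\bv,p)$ solves the Stokes equations in $\Omega$, and $\bv=0$ in $D_2$. Write $\nabla^\perp=(\partial_2,-\partial_1)$. Since $\nabla\cdot\bv=0$ and $\bv=0$ on $\Gamma^-$, the function
$$\Phi(x):=\int_{-\eps/2-h_2(x_1)}^{x_2}\bv^{(1)}(x_1,s)\,ds$$
satisfies $\bv=\nabla^\perp\Phi$ in $\Omega_{2R}$. In $D_1$ we have $\bv=\br_1-\br_2=\nabla^\perp\Pi$ for a polynomial
$$\Pi(x)=c_0+c_1x_1+c_2x_2+c_3|x|^2 .$$
As $\nabla(\Phi-\Pi)=0$ on $\Gamma^+$, we can choose $c_0$ so that
\begin{equation}\label{bc}
\Phi=0,\ \nabla\Phi=0\quad\text{on }\Gamma^-,\qquad\Phi=\Pi,\ \nabla\Phi=\nabla\Pi\quad\text{on }\Gamma^+ .
\end{equation}
Thus $\Pi(P_1)$ is the flux of $\bv$ through $\overline{P_1P_2}$. Define
$$N:=\frac{|c_0|}{\eps}+\frac{|c_1|}{\sqrt\eps}+|c_2|+|c_3| .$$

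\subsection{A Cutoff Function and the Main Estimates}
There is a universal $\kappa>0$ such that
\begin{equation}\label{geom}
D_1\subset\{x_2>\kappa\delta\},\qquad D_2\subset\{x_2<-\kappa\delta\},\qquad\Omega_{2R}\subset\{|x_2|\le C\delta\}.
\end{equation}
For small $|x_1|$ this is \eqref{h}, and for the other points it follows because $D_i^0$ is convex and bounded. The weights in $N$ are chosen so that
\begin{equation}\label{Pi}
|\Pi|\le CN\delta\quad\text{in }\Omega_R,\qquad\|\Pi\|_{C^2(\overline D)}\le CN .
\end{equation}

Fix $\eta\in C_c^\infty(D)$ with $\eta=1$ on $K$. Fix any $\theta\in C^\infty(\mathbb R)$ with $\theta(s)=0$ for $s\le-\kappa$ and $\theta(s)=1$ for $s\ge\kappa$. Put
$$V:=\eta\,\theta(x_2/\delta)\,\Pi\in C_c^\infty(D).$$
By \eqref{geom}, $V=\Pi$ in $D_1$ and $V=0$ in $D_2$. For $j=1,2$, the $j$-th derivatives of $\theta(x_2/\delta)$ in $D$ are bounded by $C\delta^{-j}$ and vanish unless $|x_2|<\kappa\delta$. A point with $|x_2|<\kappa\delta$ lies in $\Omega_R$ or has $\delta\ge R^2$. Hence \eqref{Pi} gives
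\begin{equation}\label{V}
|\nabla^2V|\le\frac{CN}{\delta}\quad\text{in }\Omega_R,\qquad|\nabla^2V|\le CN\quad\text{in }D\setminus\Omega_R .
\end{equation}
We never need $V$ to solve an equation, even approximately. Here are the two main estimates, both valid for sufficiently small $\eps$.

\begin{prop}\label{prop1}
In $\Omega_R$ we have $\delta|\nabla\bv|+\delta^2|\nabla^2\bv|\le C(N+\delta^2)$.
\end{prop}

\begin{prop}\label{prop2}
We have $N\le C\sqrt\eps$.
\end{prop}

\subsection{The Completion of the Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemenergy} below, $|\nabla\br_2|\le C$, and $|\nabla\bu|+|\nabla^2\bu|\le C$ in $\Omega\setminus\Omega_R$. Propositions \ref{prop1} and \ref{prop2} give the bounds for $\nabla\bu$ and $\nabla^2\bu$ in $\Omega_R$. The bounds for $\nabla p=\mu\Delta\bu$ follow.

Every point of $\Omega\setminus\Omega_R$ can be joined to $(R,0)$ within this set, going around the particles, by a curve of length at most $C$. So $|p|\le C$ there. For $x\in\Omega_R$, integrate $\nabla p$ along the $x_1$-axis from the nearer of the points $(\pm R,0)$ to $(x_1,0)$, and then vertically to $x$. This yields
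$$|p(x)|\le C+C\int_{|x_1|}^R\frac{\sqrt\eps\,ds}{(\eps+s^2)^2}+\frac{C\sqrt\eps}{\delta}\le C+\frac{C\sqrt\eps}{\delta^{3/2}},$$
as required.
\end{proof}

\section{Preliminaries}\label{sec3}

\subsection{Some Basic Results}
We use two classical facts about a bounded Lipschitz domain $G\subset\mathbb R^2$. Neither will be applied in a degenerating domain, except to see that $\bu\in C^2(\overline\Omega)$ for each fixed $\eps$.

\begin{lemma}[{\cite[Chapter I, Lemma 2.2]{GR}}]\label{lemext}
Every ${\bf g}\in H^{1/2}(\partial G;\mathbb R^2)$ with $\int_{\partial G}{\bf g}\cdot\nu=0$ is the trace of a divergence-free field whose $H^1(G)$ norm is at most $C(G)\|{\bf g}\|_{H^{1/2}(\partial G)}$.
\end{lemma}

\begin{lemma}[Local Schauder estimate; {\cite{ADN}, \cite[Chapter IV]{G}}]\label{lemschauder}
Let $\Gamma$ be a relatively open $C^3$ portion of $\partial G$, and let $G'\subset G$ satisfy $\dist(G',\partial G\setminus\Gamma)\ge\rho>0$. If $({\bf U},q)\in H^1(G)\times L^2(G)$ solves $\mu\Delta{\bf U}=\nabla q$, $\nabla\cdot{\bf U}=0$, and ${\bf U}|_\Gamma\in C^{2,\alpha}(\Gamma)$, then
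$$\|{\bf U}\|_{C^2(\overline{G'})}\le C\big(\|{\bf U}\|_{H^1(G)}+\|{\bf U}\|_{C^{2,\alpha}(\Gamma)}\big),$$
where $C$ depends only on $\alpha$, $\rho$ and the $C^3$ character of $\Gamma$.
\end{lemma}

This estimate is often stated with a local $L^2$ norm of $q$ on the right. That term is bounded by $C\|\nabla{\bf U}\|_{L^2}$ once the mean of $q$ over the coordinate patch is subtracted.

\subsection{Global Energy Estimates}
Call $\bxi\in H_0^1(D;\mathbb R^2)$ \emph{admissible} if $\nabla\cdot\bxi=0$ in $D$ and $e(\bxi)=0$ in $D_1\cup D_2$.

\begin{lemma}\label{lemenergy}
For every admissible $\bxi$,
\begin{equation}\label{weak}
\int_D\nabla\bu:\nabla\bxi=\int_D\nabla\bv:\nabla\bxi=0 .
\end{equation}
Moreover, $\|\bu\|_{H^1(D)}\le C$, and the coefficients of $\br_1$, $\br_2$ are bounded by $C$. For $0<r\le R$ there is $C(r)$, independent of $\eps$, such that
\begin{equation}\label{outer}
\|\bu\|_{C^2(\overline{\Omega\setminus\Omega_r})}+\|\bv\|_{C^2(\overline{\Omega\setminus\Omega_r})}\le C(r).
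\end{equation}
\end{lemma}

\begin{proof}
Multiply $\nabla\cdot\sigma[\bu,p]=0$ by $\bxi$ and integrate over $\Omega$. The boundary terms vanish by the fourth line of \eqref{sto}, so $\int_De(\bu):e(\bxi)=0$. Since $\bxi\in H^1_0(D)$, we also have $\int_D(\nabla\bu)^{\mathrm T}:\nabla\bxi=\int_D(\nabla\cdot\bu)(\nabla\cdot\bxi)=0$ and $\int_D\nabla\br_2:\nabla\bxi=0$. This proves \eqref{weak}.

Lemma \ref{lemext}, applied in the fixed domain $D\setminus K$, gives a divergence-free $\tilde\bphi\in H^1(D)$ of norm at most $C$ which equals $\bphi$ on $\partial D$ and vanishes on $K$. Taking $\bxi=\bu-\tilde\bphi$ gives $\|\nabla\bu\|_{L^2(D)}\le\|\nabla\tilde\bphi\|_{L^2(D)}$. By the Poincar\'e inequality $\|\bu\|_{H^1(D)}\le C$, which also bounds $\br_i=\bu|_{D_i}$. Outside $\Omega_{r/2}$ the boundaries are separated uniformly in $\eps$, so Lemma \ref{lemschauder} gives \eqref{outer}.
\end{proof}

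\section{Proofs of the Main Estimates}\label{sec4}

Set $w:=\Phi-V$ in $\Omega_R$. By \eqref{bc}, $w$ and $\nabla w$ vanish on $\Gamma^+\cup\Gamma^-$. Hence, if $\zeta=\zeta(x_1)\in C_c^\infty(-R,R)$, the function $\zeta w$, extended by zero outside $\Omega_R$, belongs to $H^2_0(D)$. Both $\nabla^\perp(\zeta w)$ and $\nabla^\perp V$ are therefore admissible. Let
$$M:=\sup_{\Omega_R}\frac{\delta|\nabla\bv|+\delta^2|\nabla^2\bv|}{N+\delta^2}.$$
This is finite for each $\eps$, since $\bv\in C^2(\overline\Omega)$. We have
\begin{equation}\label{w}
|\nabla^jw|\le C(M+1)(N+\delta^2)\,\delta^{1-j}\quad\text{in }\Omega_R,\qquad j=0,1,2 .
\end{equation}
For $j=2$ this follows from $|\nabla^2\Phi|=|\nabla\bv|$ and \eqref{V}. The cases $j=1,0$ follow by integrating vertically from $\Gamma^-$.

\subsection{Estimates of $|\nabla\bv|$ and $|\nabla^2\bv|$}
\begin{proof}[Proof of Proposition \ref{prop1}]
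We must show that $M\le C$. Let $L\ge2$ be a number to be chosen; until then, constants do not depend on $L$. Put $\rho=\min\{1/(2L),R/2\}$, and consider a number $z$ with $d:=\delta(z)\le\rho^2$. Since $Ld\le\sqrt d/2$ and $\sqrt\delta$ is $1$-Lipschitz,
$$\frac d4\le\delta(x_1)\le\frac{9d}4\quad\text{and}\quad|x_1|<R\qquad\text{if }|x_1-z|\le Ld .$$
Choose a cutoff $0\le\zeta(x_1)\le1$, supported in $|x_1-z|\le Ld$ and equal to $1$ for $|x_1-z|\le Ld/2$, with $|\zeta^{(j)}|\le C(Ld)^{-j}$ for $j=1,2$. By \eqref{V} and \eqref{w},
\begin{align*}
\big|\nabla^2(\zeta^4w)-\zeta^4\nabla^2\Phi\big|
&\le\zeta^4|\nabla^2V|+C\zeta^2\Big(\frac{|\nabla w|}{Ld}+\frac{|w|}{(Ld)^2}\Big)\\
&\le C\zeta^2\Big(1+\frac ML\Big)\frac{N+d^2}{d}.
\end{align*}
Testing \eqref{weak} with $\nabla^\perp(\zeta^4w)$ gives $\int_{\Omega_R}\nabla^2\Phi:\nabla^2(\zeta^4w)=0$, so
$$\int_{\Omega_R}\zeta^4|\nabla^2\Phi|^2\le C\Big(1+\frac ML\Big)\frac{N+d^2}{d}\int_{\Omega_R}\zeta^2|\nabla^2\Phi| .$$
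The part of $\Omega_R$ where $\zeta\ne0$ has area at most $CLd^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cacc}
\|\zeta^2\nabla\bv\|_{L^2(\Omega_R)}\le C\Big(\sqrt L+\frac M{\sqrt L}\Big)(N+d^2).
\end{equation}

Let $Q=\Omega_R\cap\{|x_1-z|<d\}$; note that $\zeta=1$ on $Q$. The substitution $x=(z,0)+dy$ turns $Q$ into a domain of width $2$ and height comparable to $1$, between two graphs with bounded $C^3$ norms. On the lower graph $\bv=0$. On the upper graph $\bv=\nabla^\perp\Pi$, an affine function of $y$ with coefficients bounded by $CN$. Lemma \ref{lemschauder}, the Poincar\'e inequality and \eqref{cacc} show that on $\Omega_R\cap\{x_1=z\}$
$$d|\nabla\bv|+d^2|\nabla^2\bv|\le C\big(\|\nabla\bv\|_{L^2(Q)}+N\big)\le C_0\Big(\sqrt L+\frac M{\sqrt L}\Big)(N+d^2),$$
with a universal $C_0\ge1$.

Now fix $L=4C_0^2$, and let $\eps\le\rho^2/2$. Where $\delta\le\rho^2$, we have shown that the quotient defining $M$ is at most $2C_0^2+M/2$. Where $\delta>\rho^2$ we have $|x_1|>\rho/2$, and the quotient is at most $C$ by \eqref{outer}. Hence $M\le C+M/2$, and so $M\le C$.
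\end{proof}

\subsection{Estimate of $N$}
\begin{proof}[Proof of Proposition \ref{prop2}]
{\bf Step 1. The energy from below.} Let $x_1=\sqrt\eps\,t$ with $|t|<1$, so that $|x_2|\le C\eps$ on the vertical section of the neck over $x_1$. Integrate over this section and use \eqref{bc}:
\begin{align*}
\int\partial_{22}\Phi\,dx_2&=\partial_2\Pi\big|_{\Gamma^+}=c_2+O(\eps N),\\
-\int\frac{x_2}{\eps}\,\partial_{22}\Phi\,dx_2&=\frac{\Pi-x_2\partial_2\Pi}{\eps}\Big|_{\Gamma^+}=\frac{c_0}{\eps}+\frac{c_1}{\sqrt\eps}\,t+c_3t^2+O(\eps N).
\end{align*}
The square of each left side is at most $C\eps\int|\nabla\bv|^2dx_2$. Integrate with respect to $dt=dx_1/\sqrt\eps$. Since $1,t,t^2$ are linearly independent in $L^2(-1,1)$, we obtain $N^2\le C\sqrt\eps\int_{\Omega_{\sqrt\eps}}|\nabla\bv|^2+C\eps^2N^2$. Thus, for small $\eps$,
\begin{equation}\label{below}
N^2\le C\sqrt\eps\int_{\Omega_{\sqrt\eps}}|\nabla\bv|^2 .
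\end{equation}

{\bf Step 2. The energy from above.} Let $\sqrt\eps\le r<R/2$. Choose a cutoff $\zeta(x_1)$, supported in $|x_1|\le2r$ and equal to $1$ for $|x_1|\le r$, with $|\zeta^{(j)}|\le Cr^{-j}$ for $j=0,1,2$. In $\Omega_{2r}$ we have $\delta\le5r^2\le Cr$. Since $M\le C$, the definition of $M$ and \eqref{w} give
$$|\nabla\bv|+|\nabla^2(\zeta w)|\le C\Big(\frac N\delta+\delta\Big)\qquad\text{in }\Omega_R .$$
The field $\bxi=\nabla^\perp(V+\zeta w)$ is admissible and equals $\bv$ in $\Omega_r$. By \eqref{weak}, \eqref{V} and $\|\nabla\bv\|_{L^2(D)}\le C$,
\begin{align*}
\int_{\Omega_r}|\nabla\bv|^2&\le\int_{D\setminus\Omega_r}|\nabla\bv||\nabla^2V|+\int_{\Omega_{2r}\setminus\Omega_r}|\nabla\bv||\nabla^2(\zeta w)|\\
&\le CN+C\int_r^R\Big(\frac N\delta+\delta\Big)N\,dx_1+C\int_r^{2r}\Big(\frac N\delta+\delta\Big)^2\delta\,dx_1\\
&\le C\Big(N+\frac{N^2}{r}+r^7\Big).
\end{align*}

Take $r=\Lambda\sqrt\eps$ with $\Lambda\ge1$. Together with \eqref{below} this gives
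$$N^2\le C_1\Big(\sqrt\eps\,N+\frac{N^2}{\Lambda}+\Lambda^7\eps^4\Big),$$
where $C_1\ge1$ does not depend on $\Lambda$. Fix $\Lambda=2C_1$, which is allowed once $2C_1\sqrt\eps<R/2$. Then $N^2\le C\sqrt\eps\,N+C\eps^4$, and hence $N\le C\sqrt\eps$.
\end{proof}

The proof of Theorem \ref{thm1} is now complete.

\section{The Proof of Theorem \ref{thm2}: Lower Bounds}\label{sec5}

The upper bounds allow us to pass to the limit both away from the origin and inside the neck. The balance of horizontal forces on $D_1$ links the two limits. We write $\sigma=\sigma[\bu,p]$ and $\sigma^*=\sigma[\bu^*,p^*]$.

\subsection{Convergence Away from the Origin}
\begin{lemma}\label{lemouter}
Problem \eqref{touch} has a weak solution, and $\sigma^*$ and $\nabla\sigma^*$ are bounded in $\Omega^0$. As $\eps\to0$, $\sigma\to\sigma^*$ uniformly on compact subsets of $\Omega^0\cup\partial D$.
\end{lemma}

\begin{proof}
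By Lemma \ref{lemenergy} and Theorem \ref{thm1}, every sequence $\eps\to0$ has a subsequence along which $\bu$ converges weakly in $H^1(D)$, and $(\bu,p)$ converges in $C^1\times C^0$ on compact subsets of $\Omega^0\cup\partial D$. The limit satisfies the first and fourth lines of \eqref{touch}. It satisfies the second because $|\br_1-\br_2|\le CN\to0$ in $D$. Letting $\eps\to0$ in Theorem \ref{thm1} shows that its stress and the gradient of its stress are bounded in $\Omega^0$. So we may integrate by parts in $\Omega^0$, with no contribution from the cusps.

For $\bpsi\in\Psi$ the field $\sigma\bpsi$ is divergence free in $\Omega$, so \eqref{sto} gives $\int_{\partial D}\bpsi\cdot\sigma\nu=0$. This identity passes to the limit, where it is equivalent to the third line of \eqref{touch}. An integration by parts now shows that the limit is a weak solution. By uniqueness the whole family converges.
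\end{proof}

\subsection{Convergence in the Neck}
By Proposition \ref{prop2}, $c_2/\sqrt\eps$ is bounded.

\begin{lemma}\label{leminner}
Suppose that $c_2/\sqrt\eps\to a$ along a sequence $\eps\to0$. Along this sequence, for each $t\in\mathbb R$,
$$\sqrt\eps\,\partial_2\bu^{(1)}(\sqrt\eps\,t,0)\to\frac{a}{1+\kappa_2t^2},\qquad\sqrt\eps\,\partial_1\bu^{(2)}(\sqrt\eps\,t,0)\to0 .$$
If \eqref{S} holds, then $\sqrt\eps\,\partial_2\bu^{(1)}\to a$ uniformly on $\overline{P_1P_2}$.
\end{lemma}

\begin{proof}
Since $|\nabla\br_2|\le C$, we may replace $\bu$ by $\bv$. Put $H=1+\kappa_2t^2$ and
$$F_\eps(y):=\eps^{-3/2}\,\Phi(\sqrt\eps\,t+\eps y_1,\eps y_2).$$
By \eqref{h}, the rescaled walls converge locally uniformly to the lines $y_2=\pm H/2$. The functions $F_\eps$ are biharmonic, and $|\nabla^2F_\eps|+|\nabla^3F_\eps|\le C$ by Theorem \ref{thm1}. On the lower wall $F_\eps$ and $\nabla F_\eps$ vanish. On the upper wall $\nabla F_\eps=\eps^{-1/2}\nabla\Pi\to(0,a)$ locally uniformly, because $|c_1|\le C\eps$ and $|c_3|\le C\sqrt\eps$.

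Hence every subsequence has a further subsequence which converges in $C^2$, on bounded sets and up to the walls, to a biharmonic function $F$ in the strip $|y_2|<H/2$. It has bounded Hessian, $F$ and $\nabla F$ vanish on the lower line, and $\nabla F=(0,a)$ on the upper line. In particular $F$ is constant on the upper line.

Let $q(y_2)$ be the polynomial of degree at most three with the same values and normal derivatives as $F$ on both lines. Then $f=F-q$ is biharmonic, is bounded in $C^2$, and vanishes with its gradient on both lines. Test $\Delta^2f=0$ with $\zeta^4f$, where $\zeta(y_1)$ is a cutoff at scale $L$. As in the proof of \eqref{cacc}, we get $\|\zeta^2\nabla^2f\|_{L^2}=O(L^{-1/2})$. Letting $L\to\infty$ gives $F=q$.

Thus $\partial_{11}F=0$. The function $q''$ is affine and has mean value $a/H$ on $(-H/2,H/2)$, so $\partial_{22}F(0)=a/H$. These values do not depend on the subsequence, which proves the first assertion.

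Under \eqref{S}, the field $-\bu(-x)$ also solves \eqref{sto}. The velocity is unique by \eqref{weak}, so $\bu$ is odd and $\nabla\bv$ is even. For $t=0$ the affine function $q''$ is then even, so $q''\equiv a$.
\end{proof}

\subsection{The Completion of the Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{leminner} it suffices to show that every limit point $a$ of $c_2/\sqrt\eps$ equals $\sqrt{\kappa_2}\,\tilde b_1^{*1}[\bphi]/(\pi\mu)$. Consider the convex set
$$U=\{x:\ x_2>0,\ \dist(x,D_1^0)<\kappa_0/2\}.$$
It contains $\overline{D_1}$ for small $\eps$, and $\partial U\setminus\{0\}\subset\Omega^0$. The divergence theorem in $U\setminus\overline{D_1}$ and in $U\setminus\overline{D_1^0}$ gives
$$\int_{\partial U}\be_1\cdot\sigma\nu=0,\qquad\int_{\partial U}\be_1\cdot\sigma^*\nu=\tilde b_1^{*1}[\bphi].$$
For small $r$ the segment $I_r=(-r,r)\times\{0\}$ lies in $\partial U$, and $\nu=-\be_2$ on it. By Lemma \ref{lemouter}, as $\eps\to0$,
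$$\int_{-r}^r\sigma_{12}(x_1,0)\,dx_1=\int_{\partial U\setminus I_r}\be_1\cdot\sigma\nu\longrightarrow\int_{\partial U\setminus I_r}\be_1\cdot\sigma^*\nu=\tilde b_1^{*1}[\bphi]+O(r).$$
The entry $\sigma_{12}=\mu(\partial_2\bu^{(1)}+\partial_1\bu^{(2)})$ does not contain the pressure, and is bounded by $C(\sqrt\eps/\delta+1)$. So, for fixed $T>0$, the range $T\sqrt\eps<|x_1|<r$ contributes $O(1/T+r)$ to the left side. On the range $|x_1|<T\sqrt\eps$ we substitute $x_1=\sqrt\eps\,t$ and use Lemma \ref{leminner} and bounded convergence. The result is
$$\mu a\int_{-T}^T\frac{dt}{1+\kappa_2t^2}=\tilde b_1^{*1}[\bphi]+O\Big(\frac1T+r\Big).$$
Letting $T\to\infty$ and $r\to0$ gives $\pi\mu a/\sqrt{\kappa_2}=\tilde b_1^{*1}[\bphi]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

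\bibitem{AKKY} H. Ammari, H. Kang, D. Kim, S. Yu, Quantitative estimates for stress concentration of the Stokes flow between adjacent circular cylinders, SIAM J. Math. Anal. 55 (2023), 3755--3806.

\bibitem{AKL} H. Ammari, H. Kang, M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{Bab} I. Babu\v{s}ka, B. Andersson, P. Smith, K. Levin, Damage analysis of fiber composites. I. Statistical analysis on fiber scale, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

\bibitem{BLY} E. Bao, Y.Y. Li, B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BLL} J.G. Bao, H.G. Li, Y.Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015), 307--351.

\bibitem{BGN} L. Berlyand, Y. Gorb, A. Novikov, Fictitious fluid approach and anomalous blow-up of the dissipation rate in a two-dimensional model of concentrated suspensions, Arch. Ration. Mech. Anal. 193 (2009), 585--622. arXiv:math/0608671.

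\bibitem{DLTZ} H. Dong, H.G. Li, H.J. Teng, P.H. Zhang, Optimal higher derivative estimates for Stokes equations with closely spaced rigid inclusions, arXiv:2412.09135.

\bibitem{G} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{GH} D. G\'erard-Varet, M. Hillairet, Regularity issues in the problem of fluid structure interaction, Arch. Ration. Mech. Anal. 195 (2010), 375--407.

\bibitem{GR} V. Girault, P.-A. Raviart, Finite Element Methods for Navier--Stokes Equations, Springer, 1986.

\bibitem{GN} Y. Gorb, A. Novikov, Blow-up of solutions to a $p$-Laplace equation, Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{H} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, Comm. Partial Differential Equations 32 (2007), 1345--1371.

\bibitem{KLY} H. Kang, H. Lee, K. Yun, Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions, Math. Ann. 363 (2015), 1281--1306.

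\bibitem{LLBY} H.G. Li, Y.Y. Li, E.S. Bao, B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions, Quart. Appl. Math. 72 (2014), 589--596.

\bibitem{LX} H.G. Li, L.J. Xu, Estimates for stress concentration between two adjacent rigid inclusions in two-dimensional Stokes flow, arXiv:2204.00254.

\bibitem{LN} Y.Y. Li, L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y.Y. Li, M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{Rob} N. Roblet, Asymptotics of Laplace and Stokes solutions in the gap between a sharp tip and a smooth boundary, arXiv:2609.17377.

\bibitem{St} V.N. Starovoitov, Behavior of a rigid body in an incompressible viscous fluid near a boundary, in: Free Boundary Problems (Trento, 2002), Internat. Ser. Numer. Math. 147, Birkh\"auser, 2004, 313--327.

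\end{thebibliography}
\end{document}
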